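\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\ic}{\mathrm i}\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}\newcommand{\MM}{\mathbf M}
\newcommand{\CC}{\mathcal C}\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}\newcommand{\cA}{\mathcal A}
\newcommand{\II}{\mathcal I}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title{Edgeworth expansions for volatility models\\ beyond the last moment}
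\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
GARCH returns have Pareto tails, so their classical Edgeworth series stops after finitely many terms. We prove that the expansion continues to every order. The result holds for strictly stationary GARCH processes of any order with smooth light-tailed innovations and positive first-lag coefficients. It needs no moment condition on the returns, and it covers the Gaussian, integrated and stable regimes. The new terms involve powers of $n$ and $\log n$, with exponents generated by the complex roots of Kesten's equation. The first singular term never vanishes. This gives the exact range of validity of classical Edgeworth expansions and exact Berry--Esseen rates. We also obtain complete expansions of option prices around the Black--Scholes value.
\end{abstract}

\section{Introduction}

Let $(Y_k)_{k\in\mathbb Z}$ be a strictly stationary sequence of returns, and let $S_n=Y_1+\dots+Y_n$. Under weak dependence and a smoothness condition, the central limit theorem can be refined to an Edgeworth expansion
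\begin{equation}\label{classical}
\P(S_n\le x\sqrt n)=\Phi_\sigma(x)+\sum_{k=1}^Nn^{-k/2}p_k(x)\phi_\sigma(x)+o(n^{-N/2}),
\end{equation}
see \cite{GH,HP,FL}. Here $\Phi_\sigma$ and $\phi_\sigma$ are the distribution function and density of $\mathcal N(0,\sigma^2)$, and the $p_k$ are polynomials. The polynomial $p_N$ involves the cumulant of order $N+2$.

In finance, such expansions supply corrections to the Black--Scholes formula. With this motivation, Jirak \cite{J21} established one-term expansions in the Kolmogorov and Wasserstein metrics for functions of GARCH processes and other volatility models. For these models the moment condition is a serious restriction. Even with Gaussian innovations, GARCH returns satisfy $\P(|Y_0|>y)\sim Cy^{-\kappa}$ for a finite index $\kappa$, see \cite{Ke,BDM}. Empirical tail indices typically lie between two and five \cite{Co}, and fitted models are often close to the integrated case $\kappa=2$ \cite{MS}. Applied to returns, the general theorem of \cite{J21} needs $\kappa>3$, and its GARCH application needs $\kappa>6$. For any $\kappa$, the series \eqref{classical} ends before order $n^{1-\kappa/2}$.

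Less is known past this point. The Berry--Esseen bounds in \cite{Ho,J16,J26} assume a finite moment, whose order must be below $\kappa$. There are Gaussian limits with nonstandard normalisation for $\kappa=2$ \cite{JS,MM}, and stable limits for $\kappa<2$ \cite{BJMW}. For independent summands with prescribed power tails, expansions with fractional terms are given in \cite{CW,LBBB}. The closest work under dependence is by Guivarc'h and Le Page \cite{GL}. They found the leading fractional term in the dominant eigenvalue of the Fourier operator of an affine recursion, and deduced stable limits. See \cite{Mi,GGL} for Lipschitz and matrix recursions.

Our main result is that \emph{the distribution of $S_n$ has an asymptotic expansion to every order, whatever the value of $\kappa$}. The exponents are generated by the integers and by the complex solutions of the equation that defines $\kappa$. We also show that the first singular term is nonzero. Thus for $\kappa>2$ the best classical approximation has error of exact order $n^{1-\kappa/2}$, and \eqref{classical} holds with $N=1$ if and only if $\kappa>3$. To our knowledge, no expansion of the distribution of GARCH sums past the last moment was previously available.

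At frequency $t$, the Fourier operator sees two scales of volatility, namely $1$ and $1/t$. We solve a model problem at each scale and match the solutions to all orders. The large-scale eigenfunction already appears in \cite{GL,Mi}. The two-scale viewpoint is that of Derrida and Hilhorst \cite{DH}, made rigorous for Lyapunov exponents in \cite{GGG}. We also borrow the Mellin method of Kondratiev \cite{Ko} and the composite expansions of \cite{VD}. A key point is to use the return, rather than the innovation, as the integration variable. The state update is then exactly homogeneous, and all perturbations fall on the innovation density.

Section \ref{sec:main} contains the setup and the global results. Section \ref{sec:models} treats finite variance models, integrated GARCH and option prices. The proofs are in Sections \ref{sec:proofs} and \ref{sec:proofs2}.

\section{Setup and main global results}\label{sec:main}

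We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants. The constants $\eta>0$ and $\rho\in(0,1)$ may change from line to line.

Let $(\eps_k)$ be i.i.d.\ copies of $\eps$, and consider
\begin{equation}\label{model}
Y_k=V_{k-1}\eps_k,\qquad V_k^2=\alpha_0+\sum_{j=1}^d\alpha_j\,q(Y_{k+1-j})+\sum_{j=1}^d\beta_jV_{k-j}^2 .
\end{equation}
Here $\alpha_0>0$, $\alpha_j,\beta_j\ge0$, and $q(y)=y^2(1+\vartheta\ind_{y<0})$ with $\vartheta>-1$. The case $\vartheta=0$ is GARCH of arbitrary order, and $\vartheta>0$ adds a leverage effect. Put $\alpha=(\alpha_1,\dots,\alpha_d)$ and $\beta=(\beta_1,\dots,\beta_d)$. Let $M(e)$ be the $d\times d$ matrix with first row $\beta+q(e)\alpha$, ones on the subdiagonal and zeros elsewhere. Set $\MM_n=M(\eps_n)\cdots M(\eps_1)$.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
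\item[\bf(A1)] $\alpha_1,\beta_1>0$ and $\lim_n n^{-1}\E\log\|\MM_n\|<0$.
\item[\bf(A2)] $\E\eps=0$ and $\E\eps^2=1$. The law of $\eps$ has a bounded density $p$, positive and smooth on $\R\setminus\{0\}$, with $\int(1+|y|)^L|(y\partial_y)^jp(y)|\,dy<\infty$ for all $j,L\in\N_0$.
\end{enumerate}
\end{assumption}

The Lyapunov condition in (A1) is the usual criterion for strict stationarity \cite{BP}. Condition (A2) holds for Gaussian and generalised error distributions, and for finite Gaussian mixtures.

Since $M(e)\ge M(0)$ entrywise, (A1) implies $\sum\beta_j<1$. Put $v=\alpha_0/(1-\sum\beta_j)$, $D_k=q(Y_k)+\sum_j\beta_jD_{k-j}$ and $X_k=(D_k,\dots,D_{k-d+1})$. Then
\[
V_k^2=v+\alpha\cdot X_k,\qquad X_k=T(X_{k-1},Y_k),\qquad T(x,y)=(q(y)+\beta\cdot x,x_1,\dots,x_{d-1}).
\]
So $(X_k)$ is a Markov chain on the cone
\[
\CC=\{x\in\R^d:\ x_1>0,\ x_j\ge\beta_1x_{j+1}\ge0\text{ for }j<d\}.
\]
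All results hold both for the stationary process and for the process started at a fixed $X_0\in\CC$, that is, conditionally on the past. Constants and coefficients may depend on this choice.

For $s\ge0$ let $m(s)=\lim_n(\E\|\MM_n\|^{s/2})^{1/n}$. This function is finite and log-convex, with $m(0)=1$. By (A1), $m(s)<1$ for small $s>0$. Moreover $m(s)\ge\E(\beta_1+\alpha_1q(\eps))^{s/2}\to\infty$. Hence there is a unique $\kappa>0$ with $m(\kappa)=1$, the \emph{tail index}. We have $\kappa>2$ if and only if $\E q(\eps)\sum_{j\ge1}\alpha_j+\sum\beta_j<1$. In that case $\sigma^2$ denotes the stationary variance of $Y_0$.

Let $r(x)=\sqrt{x_1}$, and let $K=\{x\in\CC:r(x)=1\}$, a compact set. For $s\in\mathbb C$, let $\HH_s$ be the space of functions $r(x)^s\varphi(x/x_1)$ with $\varphi$ bounded and measurable on $K$. Call $s$ a \emph{resonance} if
\[
\E f(M(\eps)x)=f(x),\qquad x\in\CC,
\]
has a nonzero solution $f\in\HH_s$. Lemma \ref{lem:res} shows that each vertical strip contains finitely many resonances, and that their set is $\RR_-\cup\RR_+$, where
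\[
0\in\RR_-\subset\{\Re s\le0\},\qquad \kappa\in\RR_+\subset\{\Re s\ge\kappa\}.
\]
Let $\Gamma$ be the additive semigroup generated by $0$, $1$ and $\RR_+-\RR_-$. Put $\kappa_*=\kappa\wedge2$, and let $\Gamma_*$ be the additive semigroup generated by
\[
\{\gamma-\kappa_*:\ \gamma\in\Gamma,\ \Re\gamma>\kappa_*\}.
\]
Both semigroups have finitely many elements in each half-plane $\Re\gamma\le N$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds and $\kappa\ne2$. Let $b_n=n^{1/\kappa_*}$. There are a nondegenerate $\kappa_*$-stable distribution function $F$, equal to $\Phi_\sigma$ if $\kappa>2$, and bounded smooth functions $\Psi_{\gamma,j}$, $\gamma\in\Gamma_*$, $0\le j\le j_\gamma$, with the following property. For every $N>0$, the function
\begin{equation}\label{expansion}
\Psi_{n,N}(x)=F(x)+\Re\sum_{\gamma\in\Gamma_*,\ \Re\gamma\le N}\ \sum_{j=0}^{j_\gamma}b_n^{-\gamma}(\log b_n)^j\,\Psi_{\gamma,j}(x)
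\end{equation}
satisfies
\[
\sup_{x\in\R}\big|\P(S_n\le b_nx)-\Psi_{n,N}(x)\big|=o(b_n^{-N}).
\]
\end{theorem}

The case $\kappa=2$ is Theorem \ref{thm:igarch}. To describe the terms, let $e^{-g_*\xi^{\kappa_*}}$, $\xi>0$, be the characteristic function of $F$, and define
\[
\II[f](x)=\frac{\ic}{\pi}\int_0^\infty e^{-\ic\xi x}f(\xi)\,\frac{d\xi}{\xi}.
\]
Each $\Psi_{\gamma,j}$ is a finite linear combination of functions $\II[\xi^{\gamma'}(\log\xi)^le^{-g_*\xi^{\kappa_*}}]$ with $\gamma'\in\Gamma\setminus\{0\}$.

The Wasserstein distance $W_1$ is the $L^1$ distance between distribution functions. In this form it applies to signed approximations as well.

\begin{theorem}\label{thm:wasser}
If in addition $\kappa>1$, then $\int_\R|\P(S_n\le b_nx)-\Psi_{n,N}(x)|\,dx=o(b_n^{-N})$ for every $N>0$.
\end{theorem}

Both theorems come from an expansion of characteristic functions. Let $\Theta=[-1,1]^2$. A function of $(h,\theta)\in(0,h_0]\times\Theta$ is called \emph{polyhomogeneous} if, for every $N$, it is a finite sum of terms $C(\theta)h^\gamma(\log h)^j$ up to an error $O(h^N)$ uniform in $\theta$. Here $\gamma\in\Gamma$, $j\in\N_0$, and $C$ is bounded and measurable.

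\begin{theorem}\label{thm:char}
Suppose that Assumption \ref{ass} holds. There are $h_0>0$ and polyhomogeneous functions $a$ and $\lambda$, both equal to $1+O(h^\eta)$, such that
\[
\E\exp\Big(\ic\sum_{k=1}^n\big(\theta_1hY_k+\theta_2h^2(V_{k-1}^2-v)\big)\Big)=a(h,\theta)\lambda(h,\theta)^n+O(\rho^n)
\]
uniformly in $h\le h_0$ and $\theta\in\Theta$. The function $\lambda$ does not depend on the initial law, and $|\lambda|\le1$.
\end{theorem}

For $\theta=(1,0)$ and $h=t$ we write $a(t)$ and $\lambda(t)$.

\begin{theorem}\label{thm:sing}
Suppose that Assumption \ref{ass} holds. As $t\downarrow0$,
\[
\log\lambda(t)=\sum_{1\le k\le\kappa}c_k(\ic t)^k+\omega(t)+O(t^{\kappa+\eta}),\qquad
\omega(t)=\begin{cases}g\,t^\kappa,&\kappa\notin\N,\\ (\ic t)^\kappa(g_1\log t+\ic g_2),&\kappa\in\N,\end{cases}
\]
where $g$ is complex and $c_k,g_1,g_2$ are real. The function $\Re\omega$ does not vanish identically. Moreover, $g_1=0$ if $\kappa=1$, $c_1=0$ if $\kappa>1$, and $c_2=\sigma^2/2$ if $\kappa>2$.
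\end{theorem}

\begin{remark}
For GARCH(1,1) the resonances are the zeros of $\E(\beta_1+\alpha_1\eps^2)^{s/2}-1$. For Gaussian $\eps$ this entire function has order one but is not of exponential type. It therefore has infinitely many zeros, of which only $0$ and $\kappa$ are real. A non-real exponent in \eqref{expansion} corresponds to an oscillation in $\log n$. We prove nonvanishing only for the first singular term, and do not claim that every element of $\Gamma_*$ occurs. Pure ARCH models and Student innovations are not covered by Assumption \ref{ass}.
\end{remark}

\section{Volatility models}\label{sec:models}

Assumption \ref{ass} is in force throughout this section.

\subsection{GARCH with finite variance}

The next result determines how far the classical expansion reaches.

\begin{theorem}\label{thm:finite}
Let $\kappa>2$. There are polynomials $p_k$ such that, uniformly in $x$,
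\begin{align*}
\P(S_n\le x\sqrt n)=\Phi_\sigma(x)&+\sum_{1\le k\le\kappa-2}n^{-k/2}p_k(x)\phi_\sigma(x)\\
&+\Re\II\big[n\,\omega(\xi/\sqrt n)\,e^{-\sigma^2\xi^2/2}\big](x)+O(n^{1-\kappa/2-\eta}).
\end{align*}
For every sufficiently large $J$ there is $C_J>0$ such that
\begin{equation}\label{best}
\inf_{\deg P\le J}\ \sup_{x\in\R}\big|\P(S_n\le x\sqrt n)-\Phi_\sigma(x)-P(x)\phi_\sigma(x)\big|\sim C_J\,n^{1-\kappa/2}.
\end{equation}
\end{theorem}

The polynomial $P$ in \eqref{best} may depend on $n$, so no choice of coefficients avoids the barrier. The following is immediate.

\begin{corollary}
Let $\kappa>2$ and $N\in\N$. An expansion \eqref{classical} holds uniformly in $x$ if and only if $N<\kappa-2$. If $2<\kappa<3$, then $\sup_x|\P(S_n\le x\sqrt n)-\Phi_\sigma(x)|\sim Cn^{1-\kappa/2}$ with $C>0$.
\end{corollary}

\subsection{Integrated GARCH}

For $\kappa=2$, Theorem \ref{thm:sing} and $|\lambda|\le1$ give
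\[
\log\lambda(t)=-t^2\big(A\log(1/t)+B\big)+O(t^{2+\eta})
\]
with $A>0$ and $B\in\mathbb C$. The natural scale of the expansion is now logarithmic.

\begin{theorem}\label{thm:igarch}
Let $\kappa=2$, and let $b_n\to\infty$ solve $b_n^2=2An\log b_n$ for large $n$. For every $N\in\N_0$, uniformly in $x$,
\[
\P(S_n\le b_nx)=\Phi_1(x)+\sum_{j=1}^N\frac{\Re\II\big[\xi^{2j}(\log\xi-B/A)^je^{-\xi^2/2}\big](x)}{j!\,(2\log b_n)^j}+O\big((\log n)^{-N-1}\big).
\]
In particular, the Kolmogorov distance to $\Phi_1$ has exact order $1/\log n$.
\end{theorem}

\subsection{Log-prices and options}

Consider the log-price model of \cite{J21},
\[
L_n=\frac1{\sqrt n}\sum_{k=1}^nY_k-\frac1{2n}\sum_{k=1}^nV_{k-1}^2 .
\]
For Gaussian innovations, $e^{L_n}$ is the terminal value of a martingale. The drift $V_{k-1}^2$ has tail index $\kappa/2$, so it has infinite variance when $\kappa\le4$.

\begin{theorem}\label{thm:price}
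Let $\kappa>2$. There are functions $\Psi_{n,N}$ of the form \eqref{expansion}, with $b_n=\sqrt n$ and $F$ the distribution function of $\mathcal N(-\sigma^2/2,\sigma^2)$, such that for every $N>0$
\[
\sup_x|\P(L_n\le x)-\Psi_{n,N}(x)|=o(n^{-N/2}).
\]
Consequently, the put with strike $e^z$ satisfies, uniformly in $z\in\R$,
\[
\E(e^z-e^{L_n})^+=\int_{-\infty}^ze^x\,\Psi_{n,N}(x)\,dx+o(e^zn^{-N/2}).
\]
\end{theorem}

The contribution of $F$ is the Black--Scholes price. Finite variance of the returns thus suffices to correct it to every order.

\section{Proofs of the global results}\label{sec:proofs}

\subsection{Preliminaries}

Put $U(x)=\sqrt{\alpha\cdot x}$ and $V(x)=\sqrt{v+\alpha\cdot x}$. Let $e_1=(1,0,\dots,0)\in K$. On $\CC$ we have $|x|\asymp r^2$, $U\asymp r$, $V\asymp1+r$, and
\begin{equation}\label{size}
\sqrt{\beta_1}\,r(x)\le r(M(e)x)\lesssim(1+|e|)r(x),\qquad r(T(x,y))\lesssim r(x)+|y|.
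\end{equation}
Also $T(x,U(x)e)=M(e)x$ and $T(x,V(x)e)=M(e)x+vq(e)e_1$.

With $p_w(y)=p(y/w)/w$ and $\psi(x,y)=\theta_1y+\theta_2\,\alpha\cdot x$, define
\[
P_hf(x)=\int e^{\ic\psi(h^2x,hy)}f(T(x,y))\,p_{V(x)}(y)\,dy .
\]
Define $Q_h$ in the same way with $U$ in place of $V$. Then $P_0$ is the transition operator of $(X_k)$, and $Q_0f(x)=\E f(M(\eps)x)$. The expectation in Theorem \ref{thm:char} is $\E P_h^n1(X_0)$. Write $f^h(x)=f(h^2x)$. Since $T(h^2x,hy)=h^2T(x,y)$,
\begin{equation}\label{scaling}
Q_hf^h=(Q_1f)^h,\qquad Q_0f^h=(Q_0f)^h .
\end{equation}
Functions may depend measurably on $\theta$, and all bounds are uniform in $\theta\in\Theta$.

We use two Taylor expansions. For every real $\tau>0$ and all $h,x,y$,
\begin{equation}\label{phase}
e^{\ic\psi(h^2x,hy)}=\sum_{0\le j<\tau}h^j\psi_j(x,y)+O\big(h^\tau(r(x)+|y|)^\tau\big),
\end{equation}
where $\psi_0=1$ and $\psi_j$ is a polynomial with $\psi_j(h^2x,hy)=h^j\psi_j(x,y)$.

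Next let $k(x,e)=p_{V(x)/U(x)}(e)$, so that
\begin{equation}\label{Pk}
P_hf(x)=\int e^{\ic\psi(h^2x,hU(x)e)}f(M(e)x)\,k(x,e)\,de .
\end{equation}
For $Q_h$ the same formula holds with $p(e)$ in place of $k(x,e)$. We have $V/U=\sqrt{1+v/U^2}$ and $w\partial_wp_w=-(p+yp')_w$. Hence (A2) gives functions $\tilde p_j$, with $\tilde p_0=p$ and all absolute moments finite, such that for all $J,L$ and $r(x)\ge1$,
\begin{equation}\label{kernel}
\int\Big|k(x,e)-\sum_{0\le j<J}U(x)^{-2j}\tilde p_j(e)\Big|(1+|e|)^L\,de\lesssim r(x)^{-2J}.
\end{equation}
In particular, on all of $\CC$,
\begin{equation}\label{gain}
\int|p_{V(x)}(y)-p_{U(x)}(y)|\,(1+r(x)+|y|)^L\,dy\lesssim(1+r(x))^{L-2}.
\end{equation}

\begin{lemma}\label{lem:high}
There is $\delta>0$ such that $|P_hf|\le\big(1-\delta\min\{(h\theta_1)^2,1\}\big)\sup|f|$ on $\CC$, for all $h>0$. The same bound holds for $|Q_hf|$ on $K$.
\end{lemma}

\begin{proof}
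Let $\chi=(1+\vartheta)^{-1/2}$. For $e>0$, the innovations $e$ and $-\chi e$ lead to the same state. Their weights $p(e)$ and $\chi p(-\chi e)$ are bounded below for $e\in[1,2]$. Their phases differ by $h\theta_1V(x)(1+\chi)e$. Now use
\[
|w+w'e^{\ic z}|\le w+w'-\tfrac12(w\wedge w')(1-\cos z),\qquad\int_1^2(1-\cos ze)\,de\gtrsim z^2\wedge1,
\]
for $w,w'>0$, together with $V\ge\sqrt v$. For $Q_h$ use $U\ge\sqrt{\alpha_1}$ on $K$.
\end{proof}

\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item[(i)] $r(\MM_nx)\asymp r(\MM_nx')$ uniformly in $x,x'\in K$, in $n$ and in the innovations. For each $s\ge0$, $Q_0^nr^s\asymp m(s)^nr^s$ uniformly in $n$.
\item[(ii)] If $|f|\le r^L+r^{-L}$, then $|Q_0^df(x)-Q_0^df(x')|\le C_L|x-x'|^{1/8}$ on $\{1/2\le r\le2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\CC$ we have $(M(e)x)_1\asymp(\beta_1+\alpha_1q(e))x_1$. So the claim holds for $n\le d$, and $\MM_dx$, $\MM_dx'$ are comparable in every coordinate. Nonnegative matrices preserve this property. Taking $x'=(1,\dots,1)$ gives $r(\MM_nx)^2\asymp\|\MM_n\|$. The sequence $\sup_KQ_0^nr^s$ is submultiplicative, the sequence $\inf_KQ_0^nr^s$ is supermultiplicative, and they are comparable. Fekete's lemma gives the second claim.

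(ii) The density $\varrho$ of $q(\eps)$ satisfies $\int|z\varrho'(z)|\,dz<\infty$ and $\int_0^z\varrho\lesssim\sqrt z$. The first bound shows that the law of $wq(\eps)$ is Lipschitz in $\log w$, in total variation. Splitting the integral at $\sqrt w$ gives $\int|\varrho(z+w)-\varrho(z)|\,dz\lesssim w^{1/4}$ for $w>0$.

From the state $x$, the new coordinate has the law of $\beta\cdot x+(\alpha\cdot x)q(\eps)$. During the first $d$ steps the factor $\alpha\cdot x$ stays bounded below. Coupling the new coordinates successively, we make $\MM_dx$ and $\MM_dx'$ agree outside an event of probability $O(|x-x'|^{1/4})$. The Cauchy--Schwarz inequality and \eqref{size} finish the proof.
\end{proof}

For $\nu>0$, let $\BB_\nu$ be the space of measurable functions on $\CC$ with finite norm $\|f\|_\nu=\sup|f|/(1+r^\nu)$. Put $\Gamma'=\Gamma-\RR_-$, so that
\begin{equation}\label{index}
\Gamma\subset\Gamma',\qquad\Gamma+\Gamma'\subset\Gamma',\qquad\Gamma'+\RR_+\subset\Gamma .
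\end{equation}
The set $\Gamma-\Gamma'$ is countable by Lemma \ref{lem:res} below. We fix $c$ such that
\begin{equation}\label{c}
\kappa-\tfrac14(\kappa\wedge1)<c<\kappa,\qquad c>1\text{ if }\kappa>1,\qquad c\notin\Re(\Gamma-\Gamma').
\end{equation}
Write $\|\cdot\|=\|\cdot\|_c$ and $W=1+r^c$. Define
\[
A_hf=f-P_hf+f(e_1),\qquad h\ge0,
\]
where $f(e_1)$ is regarded as a constant function.

\begin{lemma}\label{lem:gap}
The chain has a unique invariant law $\pi$, and $\|P_0^nf-\pi(f)\|_\nu\le C_\nu\rho_\nu^n\|f\|_\nu$ with $\rho_\nu<1$ for each $0<\nu<\kappa$. For small $h$, the operator $P_h$ on $\BB_c$ has a simple eigenvalue $\lambda$, with uniformly bounded spectral projection $\Pi_h$, such that
\[
\|P_h^n-\lambda^n\Pi_h\|\lesssim\rho^n,\qquad\Pi_h1\ne0,\qquad|\lambda|\le1,\qquad\lambda\to1\ \text{ as }h\to0.
\]
Moreover, $A_h$ is invertible on $\BB_c$, and $\|A_h^{-1}\|\lesssim1$.
\end{lemma}

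\begin{proof}
We have $X_n=\MM_nX_0+v\sum_{j\le n}q(\eps_j)M(\eps_n)\cdots M(\eps_{j+1})e_1$. Lemma \ref{lem:hom}(i), with subadditivity or Minkowski's inequality, gives $P_0^nr^\nu\lesssim1+m(\nu)^nr^\nu$.

Fix $R$, and take $L$ large. For all starting points with $r\le R$, the density of $X_d$ is bounded below on the cube $\{D_j\in[L^j,L^j+1],\ 1\le j\le d\}$, because $\varrho$ is positive and continuous on $(0,\infty)$. Harris' theorem \cite{HM} states that a contracting drift inequality, with minorisation on each sublevel set, yields a unique invariant law and geometric convergence in the weighted supremum norm. We apply it to a large power of $P_0$.

Let $\Pi_0f=\pi(f)$, and let $\delta>0$. Choose $n$ with $\|P_0^n-\Pi_0\|\le\delta/4$. Then
\[
|(P_h^n-P_0^n)f|\le2\|f\|P_0^nW\le\|f\|\big(2\pi(W)+\delta W/2\big).
\]
Where $W\ge8\pi(W)/\delta$, this is at most $\frac34\delta\|f\|W$. Elsewhere the left side is $O(h\|f\|)$. Thus
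\begin{equation}\label{near}
\|P_h^n-\Pi_0\|\le\delta\qquad\text{for small }h.
\end{equation}
For small $\delta$, perturbation of the projection $\Pi_0$ shows that $P_h^n$ has a rank-one spectral projection $\Pi_h=\Pi_0+O(\delta)$. The rest of its spectrum lies in $\{|z|<1/2\}$, with a uniform resolvent bound on $|z|=1/2$. As $\Pi_h$ commutes with $P_h$, we obtain $\lambda$ and the bound on $P_h^n$. The inequality $|P_h^j1|\le1$ for all $j$ gives $|\lambda|\le1$. By dominated convergence,
\begin{equation}\label{weak}
\pi\big((P_h-P_0)f\big)=o(1)\|f\|\qquad\text{as }h\to0 .
\end{equation}
Taking $f=\Pi_h1$ shows that $\lambda\to1$.

Suppose that $A_hu=f$. Applying $\pi$ and \eqref{weak} gives $|u(e_1)|\lesssim\|f\|+o(1)\|u\|$. Iterating the equation gives $u=P_h^nu+\sum_{j<n}P_h^j(f-u(e_1))$. So by \eqref{near},
\[
\|u-\pi(u)\|\le(\delta+o(1))\|u\|+C\|f\|.
\]
Also $|\pi(u)|\le|u(e_1)|+2\|u-\pi(u)\|$. For $\delta<1/4$ we conclude that $\|u\|\lesssim\|f\|$. Finally, $A_h$ is Fredholm of index zero by the spectral decomposition, so it is invertible.
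\end{proof}

\subsection{Resonances}

Let $\LL_s$ be the linear span of the functions $f\cdot(\log r)^j$, with $f\in\HH_s$ and $j\in\N_0$. We identify $\HH_s$ with the bounded measurable functions on $K$. Then $Q_0$ acts on $\HH_s$ as an operator $Q(s)$, which is entire in $s$ by \eqref{size}.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item[(i)] $(I-Q(s))^{-1}$ is meromorphic on $\mathbb C$, and its poles are the resonances. In each vertical strip, $\|Q(s)^d\|\lesssim|\Im s|^{-1/8}$ for large $|\Im s|$. Each such strip contains finitely many resonances, and there are none with $0<\Re s<\kappa$.
\item[(ii)] There is $H\in\HH_\kappa$ with $Q_0H=H$, $H\asymp r^\kappa$, and $H(x+ze_1)>H(x)$ for $z>0$. The only resonance with real part $\kappa$ is $\kappa$. Every fixed point of $Q_0$ in $\LL_\kappa$ is a multiple of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:hom}(ii) and the Arzel\`a--Ascoli theorem, $Q(s)^d$ is compact. For $f\in\HH_s$ and $h=e^{\pi/|\Im s|}$ we have $Q_0^df(h^2x)=-h^{\Re s}Q_0^df(x)$. So the same lemma gives the decay estimate. The analytic Fredholm theorem applies to $I-Q(s)^d$, and hence $(I-Q(s))^{-1}$ is meromorphic. Since a power of $Q(s)$ is compact, $I-Q(s)$ is invertible exactly when it is injective. The decay estimate excludes poles with large $|\Im s|$. If $0<\Re s<\kappa$, then $\|Q(s)^n\|\lesssim m(\Re s)^n\to0$.

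(ii) The functions $Q_0^nr^\kappa$, $n\ge d$, are uniformly comparable to $r^\kappa$ and lie in a compact subset of $\HH_\kappa$. Let $H$ be a limit point of their Ces\`aro means. By Lemma \ref{lem:hom}(i), there is $\delta>0$ with $(\MM_n(x+ze_1))_1\ge(1+\delta z/x_1)(\MM_nx)_1$. Hence $H(x+ze_1)\ge(1+\delta z/x_1)^{\kappa/2}H(x)$.

Let $f\in\HH_{\kappa+\ic y}$ be a nonzero fixed point. By Lemma \ref{lem:hom}(ii), $f/H$ is continuous. Suppose that $|f/H|$ attains its maximum at $x\in K$. From $f(x)=\E f(\MM_dx)$ and $H(x)=\E H(\MM_dx)$ we get $(f/H)(\MM_dx)=(f/H)(x)$ almost surely. So $f/H$ is constant on the open set
\[
O_x=\Big\{(D_d,\dots,D_1):\ D_j>\sum_i\beta_iD_{j-i}\text{ for }1\le j\le d\Big\},\qquad(D_0,\dots,D_{1-d})=x,
\]
on which $\MM_dx$ has positive density. This forces $y=0$. If $f$ is real, the same argument applies at the maximum and at the minimum of $f/H$. Any two sets $O_x$ intersect, so $f/H$ is constant.

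Suppose finally that a fixed point in $\LL_\kappa$ contains logarithms. The operation $f\mapsto h\partial_h(h^{-\kappa}f^h)|_{h=1}$ commutes with $Q_0$ and lowers the logarithmic degree by one. So there is a fixed point $H\log r+f_0$ with $f_0\in\HH_\kappa$. Then $Q_0^n(H\log r)$ is bounded on $K$. But $\log r\ge(1-r^{-\delta})/\delta$ and $m(\kappa-\delta)<1$ give $\liminf_nQ_0^n(H\log r)\ge H/\delta$ for every $\delta\in(0,\kappa)$. This is a contradiction.
\end{proof}

We say that $f$ has an \emph{expansion of order $\tau$ at $0$} if $f=\sum_sf_s+O(r^\tau)$ on $\{r\le1\}$, with a finite sum of terms $f_s\in\LL_s$. The numbers $s$ are its \emph{degrees}. Expansions \emph{at $\infty$} are defined in the same way on $\{r\ge1\}$. An expansion is \emph{complete} if it exists to every order.

\begin{lemma}\label{lem:mellin}
Let $|u|\lesssim r^L+r^{-L}$, and put $f=(I-Q_0)u$. Suppose that $u=O(r^{\tau_0})$ on $\{r\le1\}$ and that $f$ has an expansion of order $\tau>\tau_0$ at $0$. Then $u$ has an expansion at $0$ of every order $\tau'<\tau$. Its degrees are degrees of $f$ or resonances, and have real part at least $\tau_0$. The same holds at $\infty$, with all inequalities between exponents reversed.
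\end{lemma}

\begin{proof}
Let $\tilde u=u\ind_{r\le1}$ and $\tilde f=(I-Q_0)\tilde u$. Since $\eps$ has all moments, $Q_0(u\ind_{r>1})=O(r^{L'})$ on $\{r\le1\}$ for every $L'$. By \eqref{size}, $\tilde f$ is bounded on $\{r>1\}$ and vanishes for $r>\beta_1^{-1/2}$. After decreasing $\tau$ slightly, we therefore have $\tilde f=\sum_{\Re s<\tau}f_s+O(r^\tau)$ on all of $\CC$. Each $Q_0^j\tilde f$ then has an expansion of order $\tau$ with the same degrees.

For $\Re s<\tau_0$ define the Mellin transform $\hat u(s)=\int_0^\infty\tilde u^h\,h^{-s-1}dh\in\HH_s$, and define $\hat f(s)$ from $\tilde f$ in the same way. By \eqref{scaling}, $(I-Q(s))\hat u(s)=\hat f(s)$. The function $\hat f$ continues meromorphically to $\Re s<\tau$, with poles at degrees of $f$. In closed substrips it is bounded for large $|\Im s|$.

Let $J=16d$ and $x\in K$. The function $h\mapsto Q_0^J\tilde u(h^2x)$ is continuous by Lemma \ref{lem:hom}(ii). Its transform is $O(|\Im s|^{-2})$ by Lemma \ref{lem:res}(i). Mellin inversion gives, for $\tau_1<\tau_0$,
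\[
Q_0^J\tilde u(h^2x)=\frac1{2\pi\ic}\int_{\Re s=\tau_1}h^s\,\big[Q(s)^J(I-Q(s))^{-1}\hat f(s)\big](x)\,ds .
\]
Move the line to a pole-free line with $\tau'<\Re s<\tau$. The residue at a pole $s$ defines an element of $\LL_s$, and the new integral is $O(h^{\tau'})$ for $h\le1$. There are no poles with $\Re s<\tau_0$. The claim follows from $\tilde u=Q_0^J\tilde u+\sum_{j<J}Q_0^j\tilde f$.

At $\infty$ take $\tilde u=u\ind_{r\ge1}$. Then $\tilde f=f$ for $r\ge\beta_1^{-1/2}$, and $\tilde f=O(r^{L'})$ elsewhere, for every $L'$. The transforms converge for $\Re s>\tau_0$, and we move the line to the left.
\end{proof}

\subsection{Matching the two scales}

An \emph{inner function} is bounded on bounded subsets of $\CC$ and has a complete expansion at $\infty$, all of whose degrees have real part less than $c$. An \emph{outer function} is $O(r^c)$ on $\CC$ and has a complete expansion at $0$, all of whose degrees have real part greater than $c$.

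\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[(i)] If $f$ is inner with degrees in $\Sigma$, then $A_0^{-1}f$ is inner with degrees in $(\Sigma\cup\RR_-)-2\N_0$.
\item[(ii)] If $f$ is outer with degrees in $\Sigma$, then $(I-Q_1)u=f$ has a unique solution $u=O(r^c)$. It is outer with degrees in $(\Sigma\cup\RR_+)+\N_0$. This holds for every $c\in(0,\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $u=A_0^{-1}f$ lies in $\BB_c$, so it has an expansion of order $c$ at $\infty$, with no terms. It satisfies
\[
(I-Q_0)u=f-u(e_1)+(P_0-Q_0)u .
\]
Suppose that $u$ has an expansion of order $\tau$. By \eqref{size}, \eqref{Pk} and \eqref{kernel}, $(P_0-Q_0)u$ has one of order $\tau-2$, with degrees shifted by elements of $-2\N$. The constant has degree $0\in\RR_-$. Lemma \ref{lem:mellin} gives $u$ an expansion of order $\tau-1$. Now iterate.

(ii) Since $|Q_1^nf|\le Q_0^n|f|\lesssim m(c)^nr^c$, the unique solution is $u=\sum_{n\ge0}Q_1^nf$. It satisfies $(I-Q_0)u=f+(Q_1-Q_0)u$. If $u$ has an expansion of order $\tau$ at $0$, then by \eqref{phase} $(Q_1-Q_0)u$ has one of order $\tau+3/4$, with degrees shifted by elements of $\N$. Lemma \ref{lem:mellin} improves the order for $u$ to $\tau+1/2$. Iterate, starting from $\tau=c$.
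\end{proof}

We now consider families of functions on $\CC$ indexed by $h$.
\begin{itemize}
\item An \emph{inner term} is $h^\gamma(\log h)^jf$, where $\gamma\in\Gamma$ and $f$ is inner, with $\gamma-s\in\Gamma'$ for all its degrees $s$. Its \emph{level} is $\Re\gamma$.
\item An \emph{outer term} is $h^\gamma(\log h)^jf^h$, where $\gamma\in\Gamma'$ and $f$ is outer, with $\gamma+s\in\Gamma$ for all its degrees $s$. Its \emph{level} is $\Re\gamma+c$.
\end{itemize}
A term of level $\ell$ has norm $O(h^\ell|\log h|^j)$. Only finitely many possible levels lie below any given bound.

Let $\cA_\ell$ be the set of families which, for every $N$, equal a finite sum of terms of level at least $\ell$ up to a remainder of norm $O(h^N)$. Define $\cA_{\ell+}$ in the same way with levels greater than $\ell$. By \eqref{index}, these spaces are stable under multiplication by polyhomogeneous scalars. The value of an element of $\cA_0$ at a fixed $x$ is polyhomogeneous. For an outer term of level $\ell$, this value has only exponents with real part greater than $\ell$.

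\begin{lemma}\label{lem:cross}
If $u$ is an inner term of level $\ell$, then $(P_h-P_0)u\in\cA_{\ell+}$. If $u$ is an outer term of level $\ell$, then $(P_h-Q_h)u\in\cA_{\ell+}$.
\end{lemma}

\begin{proof}
We may omit the factor $(\log h)^j$. Thus $u=h^\gamma f$ or $u=h^\gamma f^h$. Let $\Sigma$ be the set of degrees of $f$. Take $N>c$ such that $\pm N\notin\Re(\Gamma-\Gamma')$.

\emph{The region $r<1$.} An outer function differs by $O(r^N)$, on all of $\CC$, from the sum of its terms with $\Re s<N$. Combine this with \eqref{phase}. On $\{r<1\}$, each of $(P_h-P_0)f$ (inner case) and $f^h$, $P_hf^h$, $Q_hf^h$ (outer case) then has an expansion to every order in $h^s(\log h)^j$, with bounded coefficients. Here $s\in\N$ in the inner case and $s\in\Sigma+\N_0$ in the outer case. A bounded function supported in $\{r<1\}$ is inner. This proves the lemma on $\{r<1\}$. It also shows that the restriction of an outer term to $\{r<1\}$ consists of terms of higher level.

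\emph{The region $r\ge1$.} By \eqref{Pk}, the function to be treated is $h^\gamma\int\mathsf a_e(x)\,\mathsf b_e(h^2x)\,de$, where
\[
\begin{array}{lll}
\mathsf a_e(x)=f(M(e)x)\,k(x,e),&\mathsf b_e(w)=e^{\ic\psi(w,U(w)e)}-1&\text{(inner case)},\\[2pt]
\mathsf a_e(x)=k(x,e)-p(e),&\mathsf b_e(w)=e^{\ic\psi(w,U(w)e)}f(M(e)w)&\text{(outer case)}.
\end{array}
\]
By \eqref{size} and \eqref{kernel}, $\mathsf a_e$ has a complete expansion at $\infty$. Its coefficients and remainders are controlled in $L^1((1+|e|)^Lde)$ for every $L$. By \eqref{size} and \eqref{phase}, $\mathsf b_e$ has a complete expansion at $0$, with bounds polynomial in $e$.

Denote the degrees of $\mathsf a_e$ by $s_1$ and those of $\mathsf b_e$ by $s_2$. The pair $(s_1,s_2)$ lies in $(\Sigma-2\N_0)\times\N$ in the inner case, and in $(-2\N)\times(\Sigma+\N_0)$ in the outer case. In both cases
\begin{equation}\label{book}
\gamma+s_2\in\Gamma,\qquad\gamma-s_1\in\Gamma',\qquad\Re(\gamma+s_2)>\ell,\qquad\Re(\gamma-s_1)+c>\ell .
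\end{equation}
Let $\mathsf a_e^N$ collect the terms with $\Re s_1>-N$, and $\mathsf b_e^N$ those with $\Re s_2<N$. Evaluating the first factors at $x$ and the second factors at $h^2x$, write
\[
\mathsf a_e\mathsf b_e=(\mathsf a_e-\mathsf a_e^N)\,\mathsf b_e^N+\mathsf a_e^N\,\mathsf b_e+(\mathsf a_e-\mathsf a_e^N)(\mathsf b_e-\mathsf b_e^N),
\]
and integrate in $e$. The third summand gives $O(r^{-N}(hr)^N)=O(h^N)$.

The first summand gives a finite sum of factors $h^{s_2}(\log h)^j$ times functions of $x$. These functions have complete expansions at $\infty$ whose degrees $s_1+s_2$ have negative real part. Extend them by zero to $\{r<1\}$. By \eqref{book}, multiplication by $h^\gamma$ yields inner terms of level greater than $\ell$.

In the second summand, express $\mathsf a_e^N(x)$ in the variable $h^2x$. This gives a finite sum of expressions $h^{-s_1}(\log h)^j\,\mathsf b(h^2x)$. Each $\mathsf b$ is $O(r^c)$ on $\{r\ge1\}$ and has a complete expansion at $0$ with degrees $s_1+s_2$. None of these has real part $c$, by \eqref{c} and \eqref{book}. Subtracting the finitely many terms with $\Re(s_1+s_2)<c$ leaves an outer function. It yields an outer term with exponent $\gamma-s_1$, whose restriction to $\{r<1\}$ was handled above. The subtracted terms, restricted to $\{r(x)\ge1\}$, yield inner terms with exponent $\gamma+s_2$. All levels exceed $\ell$ by \eqref{book}.
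\end{proof}

\begin{lemma}\label{lem:inverse}
The operator $A_h^{-1}$ maps $\cA_\ell$ into itself for every $\ell$. If $u\in\cA_0$, then $\pi(u)$ is polyhomogeneous.
\end{lemma}

\begin{proof}
For each term $w$ of level $\ell'$ we find a term $u$ of the same level with $A_hu-w\in\cA_{\ell'+}$.

If $w=h^\gamma(\log h)^jf$ is inner, take $u=h^\gamma(\log h)^jA_0^{-1}f$. Then $A_hu-w=-(P_h-P_0)u$. If $w=h^\gamma(\log h)^jf^h$ is outer, take $u=h^\gamma(\log h)^j((I-Q_1)^{-1}f)^h$. Then \eqref{scaling} gives $A_hu-w=-(P_h-Q_h)u+u(e_1)$. In both cases $u$ is a term, by Lemma \ref{lem:model} and \eqref{index}. The error lies in $\cA_{\ell'+}$ by Lemma \ref{lem:cross}.

Now fix $N$ and $w\in\cA_\ell$. There are finitely many levels below $N+1$. Removing them in turn, we write $w=A_hu+O(h^N)$, where $u$ is a finite sum of terms of level at least $\ell$. Since $\|A_h^{-1}\|\lesssim1$, the first claim follows.

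The same proof applies with the phase $\psi$ replaced by zero, so $A_0^{-1}$ preserves $\cA_0$ too. The second claim follows from $\pi(u)=(A_0^{-1}u)(e_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

By Lemma \ref{lem:gap}, the stated formula holds with $a=\E\,\Pi_h1(X_0)$. It remains to show that $\lambda$ is polyhomogeneous and that $\Pi_h1\in\cA_0$, both being $1+O(h^\eta)$.

Put $w_k=A_h^{-k-1}1$ and $\mu_k=w_k(e_1)$, so that $\|w_k\|\le C^{k+1}$. We have $w_0-1=A_h^{-1}(P_h-P_0)1$. Lemmas \ref{lem:cross} and \ref{lem:inverse} thus give $w_k-1\in\cA_{0+}$ for every $k$. In particular, each $\mu_k$ is polyhomogeneous and equals $1+O(h^\eta)$.

For small $z$, let $w(z)=(A_h-z)^{-1}1=\sum_kz^kw_k$ and $\mu(z)=\sum_kz^k\mu_k$. Then
\[
(1-z-P_h)\,w(z)=1-\mu(z).
\]
The function $(1-z-P_h)^{-1}1$ has a simple pole at $\zeta=1-\lambda$, with principal part $\Pi_h1/(\zeta-z)$. Since $\zeta\to0$ and $\mu'(\zeta)\to1$, comparison gives
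\[
\mu(\zeta)=1,\qquad\Pi_h1=w(\zeta)/\mu'(\zeta).
\]
The first identity reads
\[
\zeta=\mu_1^{-1}\Big(1-\mu_0-\sum_{k\ge2}\mu_k\zeta^k\Big),
\]
and implies $\zeta=O(h^\eta)$. Suppose that $\zeta$ has a polyhomogeneous approximation with error $O(h^N)$, $N\ge\eta$. Inserting it on the right gives one with error $O(h^{N+\eta})$, since only finitely many $k$ contribute. Hence $\zeta$ is polyhomogeneous. The second identity now gives $\Pi_h1-1\in\cA_{0+}$. For the stationary initial law, apply the last claim of Lemma \ref{lem:inverse}. \qed

\subsection{Proof of Theorem \ref{thm:sing}}

Here $\theta=(1,0)$ and $h=t$. By a \emph{real polynomial} we mean a polynomial in $\ic t$ with real coefficients.

\emph{Step 1: the regular part.} Let $0<\nu<c$, and let $f\in\BB_\nu$ be real. We claim that, in $\BB_c$,
\begin{equation}\label{regular}
\Pi_tf=\pi(f)+\sum_{1\le k<c-\nu}(\ic t)^kf^{[k]}+O(t^{c-\nu}),
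\end{equation}
with real functions $f^{[k]}$. Let $R_t=(z-P_t)^{-1}$, with $z$ on a small circle around $1$. By Lemma \ref{lem:gap}, $R_t$ is uniformly bounded on $\BB_c$ for small $t$, and $R_0$ is bounded on each of the spaces $\BB_{\nu+k}$, $0\le k<c-\nu$. By \eqref{phase},
\[
R_tf=R_0f+R_t(P_t-P_0)R_0f=R_0f+\sum_{1\le k<c-\nu}(\ic t)^kR_tP^{(k)}R_0f+O(t^{c-\nu}).
\]
Here $P^{(k)}f(x)=\E[Y_1^kf(X_1)\mid X_0=x]/k!$ is a real operator from $\BB_\nu$ to $\BB_{\nu+k}$. Induction on $\lceil c-\nu\rceil$ expands $R_tf$ up to $O(t^{c-\nu})$. Integration over the circle proves \eqref{regular}. As $P^{(1)}1=0$, we obtain in particular, for every $c'<c$,
\begin{equation}\label{amp}
a(t)=1+\sum_{2\le k<c'}a_k(\ic t)^k+O(t^{c'}),\qquad a_k\in\R .
\end{equation}

\emph{Step 2: the large-scale eigenfunction.} Let
\[
Z(x)=\sum_{k\ge1}U(\MM_{k-1}x)\eps_k,\qquad G(x)=\E e^{\ic Z(x)}.
\]
For $\nu<\kappa\wedge1$, Lemma \ref{lem:hom}(i) shows that the series converges almost surely and that $G-1=O(r^\nu)$. Moreover, $Z(t^2x)=tZ(x)$ and $Q_1G=G$. Apply Lemma \ref{lem:model}(ii), with $\nu$ in place of $c$, to $(I-Q_1)(G-1)=Q_11-1$. It shows that $G$ has a complete expansion at $0$. By Lemma \ref{lem:res}(ii), its degrees with real part at most $\kappa$ are integers or $\kappa$.

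Write the term of integer degree $k\le\kappa$ as $\ic^kG_k$, with $G_0=1$. Comparing terms in $G=Q_1G$ gives
\begin{equation}\label{rec}
(I-Q_0)G_k(x)=\sum_{j=1}^k\frac{U(x)^j}{j!}\,\E\big[\eps^jG_{k-j}(M(\eps)x)\big].
\end{equation}
For $1\le k<\kappa$, the operator $I-Q_0$ is injective on $\LL_k$, as one sees from the top logarithmic coefficient. It commutes with conjugation and dilations. By induction, $G_k$ is real and lies in $\HH_k$.

If $\kappa\notin\N$, the term of degree $\kappa$ is fixed by $Q_0$, so it is a multiple of $H$. If $\kappa\in\N$, the right side of \eqref{rec} for $k=\kappa$ is real and lies in $\HH_\kappa$. So $\Im G_\kappa$ and $t^{-\kappa}G_\kappa^t-G_\kappa$ are fixed points, and hence real multiples of $H$. The latter multiple is additive in $\log t$, and so proportional to $\log t$. Replacing $G_\kappa$ by its real part, we obtain in both cases
\begin{equation}\label{G}
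G(t^2x)=\sum_{0\le k\le\kappa}(\ic t)^kG_k(x)+\omega_0(t)H(x)+O\big((t\,r(x))^{\kappa+\eta}\big),\qquad x\in\CC .
\end{equation}
The $G_k$ are real, and $\omega_0$ has the form stated for $\omega$. The right side of \eqref{rec} vanishes for $k=1$. So $G_1=0$ if $\kappa>1$, and $\omega_0$ has no logarithm if $\kappa=1$.

\emph{Step 3: nonvanishing.} Suppose that $\Re\omega_0\equiv0$, and let $x\in K$. By \eqref{G}, $\E\cos(tZ(x))$ is an even polynomial of degree at most $\kappa$, up to $O(|t|^{\kappa+\eta})$. A central difference of order $2J>\kappa+\eta$ at $0$ gives $\E\sin^{2J}(tZ(x)/2)=O(t^{\kappa+\eta})$. Integrating against $t^{-1-s}dt$ shows that $\E|Z(x)|^s<\infty$ for some $s>\kappa$.

On the other hand, Lemma \ref{lem:high} gives $\sup_K|G|<1$. Hence there is $\delta>0$ with $\P(|Z(x')-z|>\delta)\ge\delta$ for all $x'\in K$ and $z\in\R$. Given $\eps_1,\dots,\eps_n$, the variable $Z(x)$ is a constant plus $r(\MM_nx)$ times a copy of some $Z(x')$ with $x'\in K$. Therefore
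\[
\E|Z(x)|^s\ge\delta^{1+s}Q_0^nr^s(x)\gtrsim m(s)^n\to\infty,
\]
a contradiction.

\emph{Step 4: the eigenvalue.} Let $\pi_t(f)=\pi(\Pi_tf)$. Since $\pi_tP_t=\lambda\pi_t$ and $Q_tG^t=G^t$,
\begin{equation}\label{ident}
(\lambda(t)-1)\,\pi_t(G^t)=\pi_t\big((P_t-Q_t)G^t\big).
\end{equation}
By \eqref{G} and \eqref{phase}, after decreasing $\eta$,
\[
e^{\ic ty}G^t(T(x,y))=\sum_{0\le k\le\kappa}(\ic t)^kF_k(x,y)+\omega_0(t)H(T(x,y))+O\big(t^{\kappa+\eta}(1+r+|y|)^{\kappa+1}\big),
\]
where $F_k=\sum_{j\le k}y^jG_{k-j}(T(x,y))/j!=O((1+r+|y|)^{k+1/2})$. Integrate against $p_{V(x)}-p_{U(x)}$. By \eqref{gain} and $c>\kappa-1$,
\[
(P_t-Q_t)G^t=\sum_{1\le k\le\kappa}(\ic t)^kf_k+\omega_0(t)(P_0-Q_0)H+O(t^{\kappa+\eta})\qquad\text{in }\BB_c .
\]
Here the $f_k$ are real, $|f_k|\lesssim(1+r)^{k-3/2}$, and $|(P_0-Q_0)H|\lesssim(1+r)^{\kappa-2}$.

Fix a small $\nu_0>0$. Apply \eqref{regular} to $f_k$ with $\nu=\max\{k-3/2,\nu_0\}$. The resulting error in $(\ic t)^k\pi_t(f_k)$ is $O(t^{c+1-\nu_0})$, and $c+1-\nu_0>\kappa$. Apply \eqref{regular} to $(P_0-Q_0)H$ as well. The right side of \eqref{ident} is then a real polynomial without constant term, plus $c_*\omega_0(t)+O(t^{\kappa+\eta})$, where
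\[
c_*=\pi\big((P_0-Q_0)H\big)=\int\E\big[H(M(\eps)x+vq(\eps)e_1)-H(M(\eps)x)\big]\,\pi(dx).
\]
This constant has the form found by Goldie \cite{Go}. It is positive by Lemma \ref{lem:res}(ii).

Next, $G^t=\sum_{k<c}(\ic t)^kG_k+O((tr)^c)$. So \eqref{regular} shows that $\pi_t(G^t)$ is a real polynomial with constant term $1$, up to $O(t^{c-\nu_0})$. The right side of \eqref{ident} is $O(t^{\kappa\wedge1}|\log t|)$, and $c-\nu_0+(\kappa\wedge1)>\kappa$. Dividing and taking logarithms proves the expansion, with $\omega=c_*\omega_0$.

If $\kappa>1$, then $G_1=0$, so $f_1=0$ and $c_1=0$. If $\kappa>2$, then $f_2=v/2+(P_0-Q_0)G_2$, and \eqref{rec} gives $(I-Q_0)G_2=U^2/2$. Hence $c_2=\pi(f_2)=\pi(V^2)/2=\sigma^2/2$. \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:wasser}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:sing} and $|\lambda|\le1$ give
\begin{equation}\label{lead}
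\log\lambda(t)=-g_*t^{\kappa_*}+O(t^{\kappa_*+\eta}),\qquad\Re g_*>0 .
\end{equation}
Let $\varphi_n(\xi)=\E e^{\ic\xi S_n/b_n}$. By Theorem \ref{thm:char}, $\varphi_n(\xi)\to\varphi(\xi)=e^{-g_*\xi^{\kappa_*}}$ for $\xi>0$. By L\'evy's continuity theorem, $\varphi$ is the characteristic function of a stable law $F$.

We use Esseen's smoothing inequality \cite[XVI.3]{Fe} in the following form. If $\int_0^\infty(1+\xi^{-1})|f_n(\xi)|\,d\xi\lesssim1$, then $F+\Re\II[f_n]$ has a uniformly bounded derivative and limits $0$ and $1$, and
\begin{equation}\label{esseen}
\sup_x\big|\P(S_n\le b_nx)-F(x)-\Re\II[f_n](x)\big|\lesssim\int_0^{T_n}|\varphi_n-\varphi-f_n|\,\frac{d\xi}\xi+\frac1{T_n}.
\end{equation}
Take $T_n=b_n^{N+1}$.

Let $\xi\le b_n^\delta$ with $\delta>0$ small, and put $t=\xi/b_n$. Then $a(t)\lambda(t)^n=\varphi(\xi)e^{E}$, where
\[
E=\log a(t)+b_n^{\kappa_*}\big(\log\lambda(t)+g_*t^{\kappa_*}\big),\qquad|E|\lesssim b_n^{-\eta}(\xi^\eta+\xi^{\kappa_*+\eta})\le1 .
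\]
Both logarithms are polyhomogeneous. By \eqref{lead}, the bracket has only exponents with real part greater than $\kappa_*$. Expand the logarithms and then $e^E$ to sufficiently high order. For some $L$, this gives
\[
a(t)\lambda(t)^n=\varphi(\xi)+f_n(\xi)+O\big(b_n^{-N-1}(\xi^\eta+\xi^L)|\varphi(\xi)|\big),
\]
where $f_n$ is a fixed finite linear combination of the functions
\[
b_n^{-\gamma}(\log b_n)^j\,\xi^{\gamma'}(\log\xi)^l\,\varphi(\xi),\qquad\gamma\in\Gamma_*,\quad\gamma'\in\Gamma\setminus\{0\}.
\]
The coefficients with $\Re\gamma\le N$ do not change if the expansion is carried further. They define the functions $\Psi_{\gamma,j}$.

We split the integral in \eqref{esseen} into three ranges.
\begin{itemize}
\item For $\xi\le e^{-\sqrt n}$, we have $|\varphi_n-1|\lesssim n\xi^\eta$, because $\sup_k\E|Y_k|^\eta<\infty$ for small $\eta$. Also $|\varphi+f_n-1|\lesssim\xi^\eta$.
\item For $e^{-\sqrt n}<\xi\le b_n^\delta$, Theorem \ref{thm:char} and the last expansion bound the integral by $O(b_n^{-N-1}+\sqrt n\rho^n)$.
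\item For $b_n^\delta<\xi\le T_n$, we have $|\varphi_n|\lesssim e^{-\Re g_*\xi^{\kappa_*}/2}+\rho^n$. This follows from Theorem \ref{thm:char} and \eqref{lead} when $\xi/b_n$ is small, and from Lemma \ref{lem:high} otherwise. The functions $\varphi$ and $f_n$ also decay rapidly there.
\end{itemize}
So the right side of \eqref{esseen} is $O(b_n^{-N-1})$. The terms of $f_n$ with $\Re\gamma>N$ contribute $o(b_n^{-N})$ and may be dropped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wasser}]
For $\kappa>1$, \eqref{amp} and \eqref{lead} show that every exponent $\gamma'$ above has real part greater than $1$. In the integral defining $\II$, integrate by parts once, split at $\xi=1/|x|$, and integrate the upper part by parts again. This gives $|\Psi_{\gamma,j}(x)|\le C_{\gamma,j}(1+|x|)^{-1-\eta}$, with $\eta>0$ independent of $\gamma$ and $j$.

The tails of $F$ are $O(|x|^{-c})$, where $c>1$. Those of $S_n/b_n$ are $O(n^c|x|^{-c})$, since $\sup_k\E|Y_k|^c<\infty$. Choose $L$ large. For any $N'$, the integral of $|\P(S_n\le b_nx)-\Psi_{n,N'}(x)|$ over $|x|>n^L$ is then $o(b_n^{-N})$. By Theorem \ref{thm:main}, so is the integral over $|x|\le n^L$, once $N'$ is large enough. Finally, $\Psi_{n,N'}-\Psi_{n,N}$ has $L^1$ norm $o(b_n^{-N})$.
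\end{proof}

\section{Proofs for the volatility models}\label{sec:proofs2}

\subsection{Proof of Theorem \ref{thm:finite}}

In the proof of Theorem \ref{thm:main}, insert Theorem \ref{thm:sing} and \eqref{amp} with $c'>\kappa-2$. The terms of $f_n/\varphi$ that are not $O(n^{1-\kappa/2-\eta})$ are of two kinds. One is $n\omega(\xi/\sqrt n)$. The others are $n^{-k/2}$, $1\le k\le\kappa-2$, times real polynomials in $\ic\xi$ without constant term. Since $\Re\II[(\ic\xi)^j\varphi]=(-1)^j\Phi_\sigma^{(j)}$ for $j\ge1$, the expansion follows.

Let $\mathcal P_J=\{P\phi_\sigma:\deg P\le J\}$ and $\Psi=\Re\II[\omega\varphi]$. The function $n\omega(\xi/\sqrt n)$ equals $n^{1-\kappa/2}\omega(\xi)$, plus a real multiple of $(\ic\xi)^\kappa$ if $\kappa\in\N$. So for large $J$, the left side of \eqref{best} is $n^{1-\kappa/2}(\operatorname{dist}(\Psi,\mathcal P_J)+o(1))$, where the distance is in the supremum norm.

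The Fourier transform of $\Psi'$ is $\omega\varphi$, extended to $\xi<0$ by conjugation. This function is not smooth at $0$, because $\omega\not\equiv0$. Hence $\Psi\notin\mathcal P_J$. As $\mathcal P_J$ is finite-dimensional, the distance is positive. \qed

\subsection{Proof of Theorem \ref{thm:igarch}}

For $\xi\le b_n^\delta$ with $\delta$ small, the choice of $b_n$ gives
\[
\log a(\xi/b_n)+n\log\lambda(\xi/b_n)=-\frac{\xi^2}2+\frac{\xi^2(\log\xi-B/A)}{2\log b_n}+O\big(b_n^{-\eta}(\xi^\eta+\xi^{2+\eta})\big).
\]
For large $n$, the second term has modulus at most $1+\xi^2/4$, and the error term is bounded. Expand the exponential of the second term to order $N$. The total remainder is $O((\log n)^{-N-1}(\xi^\eta+\xi^L)e^{-\xi^2/4})$ for some $L$.

For $\xi>b_n^\delta$, Lemma \ref{lem:high} gives $|\varphi_n(\xi)|\le\exp(-\eta\min\{\xi^2/\log b_n,n\})$. The range $\xi\le e^{-\sqrt n}$ is treated as before. Now apply \eqref{esseen} with $T_n=n$. The term with $j=1$ is nonzero by Fourier uniqueness, which gives the exact rate. \qed

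\subsection{Proof of Theorem \ref{thm:price}}

Put $\Lambda(\theta)=-\sigma^2\theta_1^2/2+\ic\theta_2(\sigma^2-v)$. We first show that the expansion of $\log\lambda(h,\theta)-\Lambda(\theta)h^2$ has only exponents with real part greater than $2$.

Fix $\theta$ and use the stationary initial law. The martingale central limit theorem, the ergodic theorem and Theorem \ref{thm:char} give
\[
\exp\big(n(\log\lambda(h_n,\theta)-\Lambda(\theta)h_n^2)\big)\to1\qquad\text{whenever }nh_n^2\text{ is bounded}.
\]
Since $\kappa>2$, the only nonzero elements of $\Gamma$ with real part at most $2$ are $1$ and $2$. Suppose that the leading term were $Ch^k(\log h)^j$ with $k\in\{1,2\}$ and $C\ne0$. Choose $h_n\to0$ with $n|C|h_n^k|\log h_n|^j=1$. Then $nh_n^2$ is bounded, but the exponent above converges to a number of modulus one. This is a contradiction.

For $\xi>0$, put $z=\xi+\sqrt\xi$, $h=z/\sqrt n$ and $\theta=(\xi/z,-\xi/(2z^2))\in\Theta$. For $\xi\le n^\delta$ with $\delta$ small, Theorem \ref{thm:char} gives
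\[
\E e^{\ic\xi L_n}=e^{-\ic\xi v/2}a(h,\theta)\lambda(h,\theta)^n+O(\rho^n),
\]
and
\[
-\ic\xi v/2+n\Lambda(\theta)h^2=-\sigma^2(\xi^2+\ic\xi)/2 .
\]
We can now repeat the proof of Theorem \ref{thm:main}. Each factor $\xi^{\gamma'}(\log\xi)^l$ becomes $z^{\gamma'}(\log z)^l$ times a bounded function of $\xi$, so it is still $O(\xi^\eta)$ at $0$ and of polynomial growth. For $\xi\le e^{-\sqrt n}$, use $\E|L_n|\lesssim\sqrt n$. For $\xi>n^\delta$, Lemma \ref{lem:high} gives $|\E e^{\ic\xi L_n}|\le\exp(-\eta\min\{\xi^2,n\})$. This proves the expansion of the distribution function. The formula for the put follows from
\[
\E(e^z-e^{L_n})^+=\int_{-\infty}^ze^x\,\P(L_n\le x)\,dx,\qquad z\in\R.\qquad\qed
\]

\end{document}
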